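\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ftn}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vare}{\varepsilon}
\begin{document}

\title{Uniquely solvable BSDEs with path-dependent terminal condition
       that no scheme can approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct systems of backward stochastic differential equations with a bounded
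smooth generator and Gaussian terminal conditions that have exactly one solution,
although one coordinate of the initial value is the indicator of an arbitrary
Borel set, evaluated at the mean of the terminal condition. For one fixed
generator, no approximation scheme converges for all uniquely solvable data. Such
generators exist with a given modulus of continuity if and only if this modulus
violates Osgood's condition. Approximation remains possible for terminal
conditions that depend on finitely many dates.
\end{abstract}

MSC2020: 60H10, 65C30, 03E15

\section*{Introduction}

The numerical analysis of the backward stochastic differential equation (BSDE)
\begin{equation}\label{eqn:bsde}
 Y_t=\xi+\int_t^T f(s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s
\end{equation}
rests on the regularity of its solution. For Lipschitz data this goes back to
\cite{BT,Zhang}. C.~Geiss, S.~Geiss and Gobet \cite{GGG} keep a Lipschitz
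generator and admit irregular terminal conditions $\xi=g(X_{r_1},\dots,X_{r_L})$,
which observe a diffusion at finitely many dates. They show that the
$L_p$-variation of $(Y,Z)$, and with it the right choice of time-nets, is governed
by the decay of
\[ \|Y_{r_l}-\E(Y_{r_l}|\ftn_s)\|_p \quad\mbox{as } s\uparrow r_l. \]
They close by asking about the limit $L\to\infty$, about other types of BSDEs, and
about numerical algorithms.

When the generator is not Lipschitz either, one question comes before all rates:
{\em if an equation with continuous coefficients has exactly one solution, can this
solution be approximated at all?} For ordinary differential equations the answer
is yes, by the Arzel\`a-Ascoli theorem. For forward SDEs, pathwise uniqueness
implies stability and convergence of the Euler scheme \cite{GK,KN}, although there
need not be a polynomial rate even for bounded smooth coefficients \cite{HHJ}. For
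scalar BSDEs, Jia and Yu \cite{JY} proved, building on \cite{LSM}, that uniqueness
is equivalent to continuous dependence on the data. For systems, well-posedness is
known under conditions of Osgood type \cite{FJ,Mao}, for generic generators
\cite{BMO}, and for generic terminal conditions of certain quadratic systems
\cite{Wang}. Non-degenerate Markovian systems can be treated by compactness
\cite{HLP}.

We show that for systems the answer is yes for every finite number of dates, and
that it is no for $L=\infty$:

\begin{itemize}
\item For {\em every} Borel set $B\subseteq\R$ there are a bounded $C^\infty$
      generator and a centered Gaussian vector $G$ such that (\ref{eqn:bsde}) with
      $\xi=xe_1+G$ has exactly one solution for each $x\in\R$, and one coordinate
      of $Y_0$ equals $\one_B(x)$ (Theorem \ref{thm:borel}). In particular,
      uniqueness does not imply stability.
\item There is one such pair $(f,G)$ with the following property. Given countably
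      many approximation schemes, there is an $x$ for which the solution is unique
      and none of the schemes converges to $Y_0$ (Theorem \ref{thm:universal} and
      Corollary \ref{cor:schemes}). The schemes may be randomized, may be designed
      for this $f$, and may have any cost.
\item The quantity that defines fractional smoothness in \cite{GGG} obeys no
      estimate that is uniform in time, even though $\xi$ is an affine Lipschitz
      functional of the Brownian path (Corollary \ref{cor:slow}).
\item The results are sharp in three respects. They hold for a given modulus of
      continuity in $y$ exactly when Osgood's condition fails (Theorem
      \ref{thm:equivalence}). Finitely many dates do not suffice (Proposition
      \ref{prop:finite}). One can have $|\nabla_yf|\le C(1+|z|^r)$ for every
      $r>2$, but for no $r<2$ (Proposition \ref{prop:growth}).
\end{itemize}

The proofs are based on a system of two equations that decides exactly whether a
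parameter $p\ge0$ is zero. As $p\downarrow0$, its solutions imitate coins that are
tossed at fixed instants. The limit would need a martingale with jumps, and the
Brownian filtration has none. The idea that a limit of solutions may require
randomness which the model does not contain is taken from the counterexample of
Harris, Reny and Robson \cite{HRR} on subgame-perfect equilibria. For BSDEs,
enlarged filtrations appear in the theory of weak solutions \cite{BR,BER}. Unique
solutions of transfinite complexity were found by Bournez and Gozzi \cite{BG} for
ordinary differential equations with a {\em discontinuous} right-hand side. To our
knowledge no such effect was known for BSDEs. Our generators are built for the
purpose, and we make no claim about particular models from applications.
\medskip

{\bf Organization of the paper.}
Section \ref{sec:setting} fixes the equations and says what we mean by a scheme.
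The results are stated in Section \ref{sec:results} and proved in Section
\ref{sec:proofs}. Two lemmas on scalar equations are placed in the appendix.
\medskip

{\bf Some notation.}
We write $|\cdot|$ for the Euclidean norm and for the length of an interval,
$e_1,\dots,e_k$ for the unit vectors of $\R^k$, $\N=\{1,2,\dots\}$, and
$\E_t=\E(\cdot|\ftn_t)$. Smooth means $C^\infty$. Relations between random
variables hold almost surely.

\section{Setting and basic concepts}\label{sec:setting}

\subsection{The backward equation}

Let $T>0$, let $W$ be a one-dimensional Brownian motion with augmented natural
filtration $(\ftn_t)_{t\in[0,T]}$, and let $L_2=L_2(\ftn_T;\R^k)$. A {\em generator}
is a bounded continuous function $f:[0,T]\times\R^k\times\R^k\to\R^k$. A
{\em solution} of (\ref{eqn:bsde}) with $\xi\in L_2$ consists, as usual, of a
continuous adapted $Y$ and a progressively measurable $Z$ with
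$\E\int_0^T|Z_t|^2dt<\infty$. If $f$ does not depend on $z$, then by martingale
representation we may omit $Z$ and write the equation as
\begin{equation}\label{eqn:mild}
 Y_t=\E_t\Big[\xi+\int_t^Tf(s,Y_s)\,ds\Big].
\end{equation}
The same notions are used on subintervals. We let $\U_f\subseteq L_2$ be the set of
terminal conditions for which (\ref{eqn:bsde}) has exactly one solution, and define
\[ V_f:\U_f\to\R^k,\qquad V_f(\xi):=Y_0. \]

\paragraph{The generator.}
A {\em modulus} is a continuous, concave, non-decreasing function
$\rho:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. It satisfies
{\em Osgood's condition} if $\int_0^1dv/\rho(v)=\infty$. We use the condition
\begin{enumerate}
\item[{\bf ($A_\rho$)}] There is a $C>0$ such that
      $|f(t,y,z)-f(t,y',z')|\le C[\rho(|y-y'|)+|z-z'|]$.
\end{enumerate}
For example, Osgood's condition fails if $\rho(v)=v\log^2(1/v)$ near $0$. In this
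case $(A_\rho)$ makes $f$ H\"older continuous in $y$ of every order less than one.

\paragraph{The terminal condition.}
We consider
\[ \xi_x:=xe_1+G,\qquad x\in\R,\qquad
   G=\sum_{l=1}^\infty \alpha_l\,(W_{r_l'}-W_{r_l})\in L_2, \]
where $\alpha_l\in\R^k$ and the intervals $(r_l,r_l')$ are pairwise disjoint.

\begin{definition}\rm
Let $f$ be a generator satisfying $(A_\rho)$. The pair $(f,G)$ is
\begin{enumerate}[(i)]
\item of {\em type I} if $k=5$, $f$ does not depend on $z$, and
      $\sum_l|\alpha_l|<\infty$,
\item of {\em type II} if $k=6$ and $f$ is smooth.
\end{enumerate}
\end{definition}
For type I the terminal condition is Lipschitz in the supremum norm of the path.

\subsection{Approximation schemes}

\begin{definition}\rm
A {\em scheme} is a sequence of jointly measurable maps
$A_n:L_2\times\Omega'\to\R^k$, where $L_2$ carries its Borel $\sigma$-algebra and
$(\Omega',\ftn',\P')$ is any probability space. It {\em succeeds} at $\xi\in\U_f$ if
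$A_n(\xi,\cdot)\to V_f(\xi)$ in probability.
\end{definition}

This covers the Euler scheme on arbitrary time-nets, the Picard iteration, Lipschitz
approximations of $f$, and their Monte Carlo versions. One may also replace $\xi$ by
its conditional expectation given finitely many dates, and choose all discretization
parameters as Borel functions of $\xi$.

\section{Uniqueness without approximability}\label{sec:results}

\subsection{Arbitrary Borel dependence on the terminal condition}

\begin{theorem}\label{thm:borel}
Assume that $\rho$ violates Osgood's condition, and let $B\subseteq\R$ be a Borel
set. Then there is a pair $(f,G)$ of type I, and also one of type II, such that
\[ \xi_x\in\U_f\quad\mbox{and}\quad
   \langle V_f(\xi_x),e_4\rangle=\one_B(x)\qquad\mbox{for all }x\in\R. \]
\end{theorem}

Take $B=\Q$. The explicit Euler scheme, the Picard iteration and the Lipschitz
approximations produce continuous functions of $x$, and on no interval is
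$\one_\Q$ a pointwise limit of continuous functions. Hence each of them fails for a
dense set of $x$. The same example has no fractional smoothness that is uniform in
time:

\begin{cor}\label{cor:slow}
For $B=\Q$ the pairs in Theorem \ref{thm:borel} can be chosen such that, for every
$\omega:(0,T]\to(0,\infty)$ with $\omega(0+)=0$, the solution for $\xi_x$ satisfies
\[ \sup_{0\le s<t\le T}\frac{\|Y_t-\E(Y_t|\ftn_s)\|_2}{\omega(t-s)}=\infty \]
for all $x$ in a dense $G_\delta$-subset of $\R$.
\end{cor}

\subsection{One generator against all schemes}

\begin{theorem}\label{thm:universal}
Assume that $\rho$ violates Osgood's condition. Then there is a pair $(f,G)$ of type
I, and also one of type II, with the following property. For all Borel maps
$\Phi_1,\Phi_2,\ldots:\R\to\R^k$ there is an $x\in[0,1]$ such that
\[ \xi_x\in\U_f\quad\mbox{and}\quad V_f(\xi_x)\ne\Phi_j(x)
   \quad\mbox{for all }j\in\N. \]
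\end{theorem}

\begin{cor}\label{cor:schemes}
For these pairs and any countable family of schemes there is an $x\in[0,1]$ with
$\xi_x\in\U_f$ such that none of the schemes succeeds at $\xi_x$.
\end{cor}

\begin{proof}
Given a scheme, define coordinate-wise
$\Phi(x):=\tan(\limsup_n\E'\arctan A_n(\xi_x,\cdot))$, with $\tan(\pm\pi/2):=0$.
This map is Borel, and $\Phi(x)=V_f(\xi_x)$ whenever the scheme succeeds at $\xi_x$.
\end{proof}

\subsection{An equivalence, and sharpness of the assumptions}

\begin{theorem}\label{thm:equivalence}
For a modulus $\rho$ and $k\ge6$ the following conditions are equivalent:
\begin{enumerate}[{\rm (C1)}]
\item $\rho$ satisfies Osgood's condition.
\item For every generator with $(A_\rho)$ one has $\U_f=L_2$, and $V_f$ is
      continuous.
\item For every smooth generator with $(A_\rho)$ the map $V_f$ is continuous on
      $\U_f$.
\item For every smooth generator with $(A_\rho)$ some scheme succeeds at all
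      $\xi\in\U_f$.
\end{enumerate}
\end{theorem}

The implication (C1)$\Rightarrow$(C2) is essentially known, see \cite{FJ,Mao}. The
next statement iterates the compactness argument of \cite{HLP} over the dates. It
needs no modulus.

\begin{proposition}\label{prop:finite}
Let $f$ be a generator, and let $f_n$ be uniformly bounded generators, each
Lipschitz in $(y,z)$, that converge to $f$ locally uniformly. If
$\xi=g(W_{r_1},\dots,W_{r_L})\in L_2$ with a Borel function $g$, then
(\ref{eqn:bsde}) has a solution. If this solution is unique, then
$V_{f_n}(\xi)\to V_f(\xi)$.
\end{proposition}

\begin{proposition}\label{prop:growth}
For $r\ge0$ consider smooth generators with
\begin{equation}\label{eqn:growth}
 |\nabla_yf(t,y,z)|\le C(1+|z|^r)\quad\mbox{and}\quad|\nabla_zf(t,y,z)|\le C.
\end{equation}
\begin{enumerate}[{\rm (i)}]
\item If $r>2$ and $\rho(v)=\sqrt v$, then the pairs of type II in Theorems
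      \ref{thm:borel} and \ref{thm:universal} can be chosen to satisfy
      (\ref{eqn:growth}).
\item If $r<2$, then (\ref{eqn:growth}) implies that $x\mapsto V_f(\xi_x)$ is
      Lipschitz on its domain.
\end{enumerate}
\end{proposition}

\section{Proofs of the main results}\label{sec:proofs}

In Sections \ref{sec:test}--\ref{sec:main} the modulus $\rho$ violates Osgood's
condition.

\subsection{An exact test for zero}\label{sec:test}

\paragraph{Erasers and amplifiers.}
We fix smooth non-decreasing functions $\gamma,\kappa:\R\to\R$ as follows. We have
$\gamma=0$ on $(-\infty,0]$ and $\gamma=1$ on $[1,\infty)$. The function $\kappa$ is
odd, $1$-Lipschitz, constant on $[2,\infty)$, and $\kappa(v)=v$ on $[-1,1]$. Then
$\chi:=\gamma\kappa$ satisfies $0\le\chi(v)\le v^+$ and $\chi(1)=1$. All three
functions are bounded by $2$.

Choose a smooth $\tilde\rho$ on $(0,\infty)$ with $\rho/2\le\tilde\rho\le\rho$, and
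let $\Psi(c):=\int_0^cdv/\tilde\rho(v)<\infty$. A {\em window} is an open interval
$J=(a,b)\subseteq[0,T]$. A {\em height} $c>0$ is admissible for $J$ if
$\Psi(c)\le|J|/2$, which holds for all small $c$. In this case we put
\[ \ell(t):=\Psi^{-1}\Big(\Psi(c)\,\vartheta\Big(\frac{t-a}{b-a}\Big)\Big),\qquad
   \vartheta(v):=3v^2-2v^3,\qquad \bar\ell(t):=\ell(a+b-t). \]
The function $\ell$ increases from $0$ to $c$ and is smooth and positive on $J$.
Moreover $\ell'\le\rho(\ell)$, and $\ell'$ tends to $0$ at both ends of $J$. The
{\em eraser}, and the {\em amplifier} of shape $\psi\in\{\gamma,\chi\}$, are the
scalar generators
\[ g(t,y)=-\ell'(t)\,\kappa\big(y/\ell(t)\big)\qquad\mbox{and}\qquad
   g(t,y)=|\bar\ell'(t)|\,\psi\big(y/\bar\ell(t)\big). \]
Both are smooth on $J\times\R$, tend to $0$ uniformly in $y$ at the ends of $J$, and
satisfy
\begin{equation}\label{eqn:basic}
 |g|\le2\rho(c),\qquad\int_J\sup_y|g(t,y)|\,dt\le2c,\qquad
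 |g(t,y)-g(t,y')|\le C_0\,\rho(|y-y'|),
\end{equation}
where $C_0$ depends on $\gamma$ and $\kappa$ only. The last bound holds because
$\rho(\ell)\min\{1,v/\ell\}\le\rho(v)$ by concavity. Backwards in time, an eraser
sends every terminal value in $[-c,c]$ to $0$ (Lemma \ref{lemma:eraser}). An
amplifier lifts positive values that are known at time $a$ to at least $c$, and it
does not act on negative values (Lemma \ref{lemma:amplifier}).

\paragraph{The block.}
Let $I=[a_0,b]\subseteq[0,T]$ and $\delta\in(0,1]$. Put $a_n:=b-2^{-n}|I|$ and call
$[a_n,a_{n+1}]$, $n\ge0$, the $n$-th {\em stage}. We divide it into six windows
$J_{n,1},\dots,J_{n,6}$ of equal length, numbered {\em from right to left}. Let
$m_n$ be the midpoint of $J_{n,5}$, let $J_n^-$ and $J_n^+$ be its open left and
right halves, and let
\[ \tau_n:=\inf J_{n,3}=\sup J_{n,4}. \]
Define $\sigma(t):=\sigma_n:=\delta2^{-n}$ on $J_n^-$ for $n\ge1$, and
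$\sigma(t):=0$ elsewhere on $I$. Let $X$ be any continuous adapted process with
$dX_t=\sigma(t)dW_t$ on $I$. Then $X$ is constant on $J_{n,6}$ and on
$[m_n,a_{n+1}]$.

For each window $J$ let $\theta_J$ be a smooth probability density on $\R$ that is
positive exactly on $J$. Let
\[ \iota(p,X):=e^{-1/p}\,\frac{\sin(X/p)}{1+X^2}\quad\mbox{for }p>0,\qquad
   \iota(p,X):=0\quad\mbox{for }p\le0. \]
This function is smooth. On $[0,1]\times\R$ it is Lipschitz and $|\iota(p,X)|\le p$.

We define functions $F^S,F^u,F^q$ of $(t,p,X,u,q)\in I\times[0,1]\times\R^3$. They
are zero unless stated otherwise. In a stage $n\ge1$ we take
\[ \begin{array}{ll}
 J_{n,1}: & F^u\mbox{ is the eraser of height }c_n\mbox{ in the variable }u,\\[.4em]
 J_{n,2}: & F^u=\mu_n\theta_{J_{n,2}}(t)
            \big[\iota(p,X)-(1-\gamma(np))(1-\gamma(q/c_{n+1}))\big],\\[.4em]
 J_{n,3}: & F^q\mbox{ is the eraser of height }c_n\mbox{ in the variable }q,\\[.4em]
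 J_{n,4}: & F^u\mbox{ is the amplifier of height }c_n\mbox{ and shape }\gamma
            \mbox{ in the variable }u,\\[.4em]
 J_{n,5}: & F^q=\mu_n\big[\theta_{J_n^+}(t)\big(M_np-\sin^2(\pi u/c_n)\big)
            -\theta_{J_n^-}(t)\cos^2(\pi u/c_n)\big],\\[.4em]
 J_{n,6}: & F^q\mbox{ is the amplifier of height }c_n\mbox{ and shape }\chi
            \mbox{ in the variable }q.
\end{array} \]
In stage $0$ we take only the two erasers, on $J_{0,1}$ and $J_{0,3}$, and
\[ F^S=\vare\,\theta_{J_{0,2}}(t)\,(1-\gamma(q/c_1))\quad\mbox{on }J_{0,2}. \]
The constants are chosen in the following order.
\begin{enumerate}[(1)]
\item $M_n:=1+2\pi+\pi\int_{J_n^-}\theta_{J_n^-}(t)\,(\sigma_n\sqrt{m_n-t})^{-1}dt$.
\item The heights $c_n$ are admissible, $2\rho(c_n)\le\delta2^{-n}$ and
      $c_{n+1}\le c_n/6$.
\item The number $\mu_n\in(0,c_n]$ is so small that the functions on $J_{n,2}$ and
      $J_{n,5}$ are bounded by $\min\{\delta2^{-n},c_n/T\}$ and are $1$-Lipschitz
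      in $(p,X,u,q)$.
\item The number $\vare>0$ is so small that $F^S$ is bounded by $\delta$ and is
      $1$-Lipschitz in $q$. Every smaller positive value is allowed as well.
\end{enumerate}

\begin{lemma}\label{lemma:test}
For every $p\in[0,1]$ the system
\[ (u_t,q_t)=\E_t\int_t^b(F^u,F^q)(s,p,X_s,u_s,q_s)\,ds,\qquad t\in I, \]
has exactly one solution. It satisfies $u_{a_0}=q_{a_0}=0$ and
\[ \int_IF^S(t,p,X_t,u_t,q_t)\,dt=\vare\,\one_{\{p=0\}}. \]
\end{lemma}

\begin{proof}
(a) \underline{The right half of a stage.}
By (\ref{eqn:basic}) and (3), the integrals of $|F^u|$ and $|F^q|$ over stage $j$
are at most $5c_j$. Hence every solution satisfies
\begin{equation}\label{eqn:apriori}
 |u_{a_{n+1}}|\le c_n\quad\mbox{and}\quad|q_{a_{n+1}}|\le c_n,
\end{equation}
because $5\sum_{j>n}c_j\le c_n$. Now consider any terminal value at $a_{n+1}$ with
(\ref{eqn:apriori}). On $J_{n,1}$ and $J_{n,3}$ Lemma \ref{lemma:eraser} applies. On
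$J_{n,2}$ we have $q_t=\E_tq_{a_{n+1}}$, and $F^u$ does not depend on $u$. So there
is exactly one solution on $[\tau_n,a_{n+1}]$, and it has $u=0$ at $\sup J_{n,2}$
and $q_{\tau_n}=0$. For $n=0$ this gives $u_{\tau_0}=0$. For $n\ge1$ we use that
$X=X_{m_n}$ on $J_{n,2}$ and get
\begin{eqnarray}
 u_{\tau_n}=-\mu_n &&\mbox{if }p=0\mbox{ and }q_{a_{n+1}}<0,\label{eqn:off}\\
 u_{\tau_n}=\mu_n\iota(p,X_{m_n}) &&\mbox{if }np\ge1\mbox{ or }
                                     q_{a_{n+1}}\ge c_{n+1}.\label{eqn:on}
\end{eqnarray}

(b) \underline{The left half of a stage for $p=0$.}
Let $n\ge1$ and consider {\em any} solution on $[a_n,\tau_n]$ with $q_{\tau_n}=0$.
Put $v:=u/c_n$ and $t_n:=\inf J_{n,5}$. Then
\[ q_{t_n}=-\mu_n\,\E_{t_n}\int_{J_{n,5}}
   \big[\theta_{J_n^+}(t)\sin^2(\pi v_t)+\theta_{J_n^-}(t)\cos^2(\pi v_t)\big]dt. \]
The paths of $v$ are continuous at $m_n$, and $\sin(\pi v_{m_n})$ and
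$\cos(\pi v_{m_n})$ do not both vanish. So the integral is positive, and
$q_{t_n}<0$. By Lemma \ref{lemma:amplifier}(ii) we have $q_t=\E_tq_{t_n}$ on
$J_{n,6}$, so that
\begin{equation}\label{eqn:negative}
 q_{a_n}<0.
\end{equation}
For the terminal value $(-\mu_n,0)$ at $\tau_n$ there is exactly one solution on
$[a_n,\tau_n]$. This follows from Lemma \ref{lemma:amplifier}(i) on $J_{n,4}$, from
the explicit form of the system on $J_{n,5}$, and from Lemma
\ref{lemma:amplifier}(ii) on $J_{n,6}$.
\smallskip

(c) \underline{The left half of a stage for $p>0$.}
Let $n\ge1$ and take the terminal value $(\mu_n\iota(p,X_{m_n}),0)$ at $\tau_n$. The
law of $X_{m_n}$ has no atoms, so that $\iota(p,X_{m_n})\ne0$. By Lemma
\ref{lemma:amplifier}(i) there is exactly one solution on $J_{n,4}$. On $J_{n,5}$
the process $v=u/c_n$ is then the martingale
\begin{equation}\label{eqn:v}
 v_t=\E_t\big[\one_A(X_{m_n})+\zeta\big],\qquad A:=\{y\in\R:\sin(y/p)>0\},
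\end{equation}
where $\zeta:=\mu_n\iota(p,X_{m_n})/c_n$ satisfies $|\zeta|\le p$. On $J_n^+$ this
gives $\sin^2(\pi v_t)\le\pi p$.

Let $t\in J_n^-$. Given $\ftn_t$, the variable $X_{m_n}$ is Gaussian with standard
deviation $d=\sigma_n\sqrt{m_n-t}$. A shift by $\pi p$ maps $A$ onto its complement,
up to a null set, and changes the probability of any set by at most
$\pi p/(d\sqrt{2\pi})\le2p/d$. Therefore
\begin{equation}\label{eqn:half}
 \Big|v_t-\frac12\Big|\le p+\frac{p}{\sigma_n\sqrt{m_n-t}}
 \quad\mbox{for }t\in J_n^-.
\end{equation}
Since $\cos^2(\pi v)\le\pi|v-\frac12|$, the choice of $M_n$ yields
$q_{t_n}\ge\mu_np>0$. As the increments of $X$ are independent of the past,
$q_{t_n}$ is a Borel function of $X_{t_n}=X_{a_n}$. So Lemma
\ref{lemma:amplifier}(i) applies on $J_{n,6}$. We obtain exactly one solution on
$[a_n,\tau_n]$, and
\begin{equation}\label{eqn:positive}
 q_{a_n}\ge c_n.
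\end{equation}

(d) \underline{Conclusion.}
Let $\eta_0:=0$. For $n\ge1$ let $\eta_n:=-\mu_n$ if $p=0$, and
$\eta_n:=\mu_n\iota(p,X_{m_n})$ if $p>0$. Every solution on $I$ satisfies
\begin{equation}\label{eqn:nodes}
 (u_{\tau_n},q_{\tau_n})=(\eta_n,0)\quad\mbox{for all }n\ge0.
\end{equation}
Indeed, $q_{\tau_n}=0$ and $u_{\tau_0}=0$ by (a). If $p=0$, then
(\ref{eqn:negative}) holds in all stages $n\ge1$, so that (\ref{eqn:off}) applies.
If $p>0$, then (\ref{eqn:on}) applies for $n\ge1/p$, and by (\ref{eqn:positive}) and
downward induction it applies for all $n\ge1$.

On the other hand, start from $(\eta_{n+1},0)$ at $\tau_{n+1}$. By (b) and (c) there
is exactly one solution on $[a_{n+1},\tau_{n+1}]$. Both of its components are
bounded by $3c_{n+1}\le c_n$. By (a) it extends uniquely to $[\tau_n,\tau_{n+1}]$,
and by (\ref{eqn:off})--(\ref{eqn:negative}) and (\ref{eqn:positive}) it arrives at
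$(\eta_n,0)$. Together with (\ref{eqn:nodes}) this proves uniqueness. It also shows
that the pieces, extended by zero to $[a_0,\tau_0]$, fit together to a solution on
every $[a_0,\tau_n]$. Because $|\eta_n|\le c_n\to0$ and the generator is bounded, we
may let $n\to\infty$ in the equation and obtain a solution on $I$.

Finally, on $J_{0,2}$ the variable $q_t=\E_tq_{a_1}$ is negative if $p=0$, and is at
least $c_1$ if $p>0$. This gives the value of the integral of $F^S$.
\end{proof}

\begin{remark}\rm
(i) By (\ref{eqn:negative}) and (\ref{eqn:positive}), continuous dependence on the
generator already fails for a uniquely solvable system of two equations with a
random generator. For one equation this is excluded by \cite{JY}.

(ii) The continuity of Brownian martingales is essential in step (b). Enlarge the
filtration by independent fair coins $\zeta_n\in\{0,1\}$ that are revealed at the
times $m_n$. Then for $p=0$ there is a second solution, with $u=\zeta_n\bar\ell$ on
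$J_{n,4}$, $q=0$ on $J_{n,5}$ and $q=\bar\ell$ on $J_{n,6}$. In it $u/c_n$ jumps at
$m_n$ from $\frac12$ to $\zeta_n$.
\end{remark}

\subsection{Combining the tests along a tree}\label{sec:tree}

Let $\T$ be the set of finite sequences in $\N$, including the empty sequence
$\emptyset$, and fix a bijection $\nu:\T\to\N$. We write $sn$ for $s$ followed by
$n$, and $s'\succeq s$ if $s'$ extends or equals $s$. A {\em tree} is a non-empty
subset of $\T$ that is closed under taking initial segments. It is
{\em well-founded} if it has no infinite branch. On a well-founded tree one can
define and prove statements by induction from the children $sn$ to their parent $s$.

Suppose that for each $s\in\T$ we are given a closed set $K_s\subseteq\R$ and a
smooth Lipschitz function $\beta_s:\R\to[0,1]$. Call $x\in\R$ {\em regular} if
$s\mapsto\beta_s(x)$ is the indicator function of a well-founded tree $\tree_x$. For
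regular $x$ we define $w_s(x)\in\{0,1\}$ by $w_s(x):=0$ for $s\notin\tree_x$ and,
for $s\in\tree_x$, by
\begin{equation}\label{eqn:rule}
 w_s(x)=1\quad\Longleftrightarrow\quad
 x\in K_s\ \mbox{ and }\ w_{sn}(x)=0\mbox{ for all }n\in\N.
\end{equation}

\begin{proposition}\label{prop:tree}
There are a pair $(f,G)$ of type I and numbers $\vare_s>0$ such that
$w\mapsto\sum_s\vare_sw_s$ is continuous and injective on $\{0,1\}^\T$, and such
that for all regular $x$
\[ \xi_x\in\U_f\quad\mbox{and}\quad
   V_f(\xi_x)=\Big(x,\ 0,\ \sum_s\vare_sw_s(x),\ w_\emptyset(x),\ 0\Big). \]
\end{proposition}

\begin{proof}
(a) \underline{The construction.}
Starting from $H_\emptyset:=[T/2,T]$, choose non-degenerate closed intervals
$I_s\subseteq H_s$ as follows. The interval $I_s$ has the same left end as $H_s$,
and $|I_s|\le2^{-\nu(s)}$. The intervals $H_{s1},H_{s2},\ldots$ are disjoint, lie in
$H_s\setminus I_s$, and are ordered from right to left. Then the $I_s$ are pairwise
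disjoint, and $H_s$ meets $I_{s'}$ only if $s'\succeq s$.

Choose $\delta_s\in(0,2^{-\nu(s)}]$ with $\delta_s\,{\rm Lip}(\beta_s)\le1$. On $I_s$
we place the block $F_s=(F^S_s,F^u_s,F^q_s)$ of Section \ref{sec:test} with the
parameters $\delta_s$ and $\vare_s$, where $\vare_{s'}\le\vare_s/3$ whenever
$\nu(s')=\nu(s)+1$. Then $w\mapsto\sum_s\vare_sw_s$ is a homeomorphism onto a compact
set $\mathcal M\subseteq\R$. We call the $w_s$ the {\em digits} of this sum. Let
$D_s\subseteq\mathcal M$ be the compact set on which the digits $w_{sn}$, $n\in\N$,
all vanish. Choose a smooth $1$-Lipschitz function $p_s:\R^2\to[0,1]$ with zero set
$K_s\times D_s$. A sum of small multiples of countably many bump functions will do.
Choose also a smooth $d:\R\to\R$ with compact support that equals the digit
$w_\emptyset$ on $\mathcal M$.

Writing $y=(x,X,S,u,q)$, we define
\[ f(t,y):=\left\{\begin{array}{ll}
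   \beta_s(x)\,\big(0,0,F_s(t,p_s(x,S),X,u,q)\big) & \mbox{if }t\in I_s,\\[.2em]
   \theta_{(0,T/2)}(t)\,d(S)\,e_4 & \mbox{if }t\in(0,T/2),\\[.2em]
   0&\mbox{otherwise,}\end{array}\right. \]
and $G:=e_2\int_0^T\sigma(t)dW_t$. Here $\sigma$ is on each $I_s$ the function that
belongs to the block, and is zero elsewhere.

The coefficients of $G$ are summable, since $\sum_{s,n}\delta_s2^{-n}<\infty$. The
function $f$ is a sum, over disjoint windows, of continuous functions whose suprema
tend to zero. So it is bounded and continuous. Condition $(A_\rho)$ follows from
(\ref{eqn:basic}), from the choices (3) and (4), from
$\delta_s\,{\rm Lip}(\beta_s)\le1$, and from $\min\{v,1\}\le\rho(v)/\rho(1)$. Thus
$(f,G)$ is of type I.
\smallskip

(b) \underline{The solution.}
Let $x$ be regular. The first two components of any solution are $x$ and
$X_t=\int_0^t\sigma\,dW$. It remains to consider $(S,u,q)$. We claim the following
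for all $s\in\T$.
\begin{quote}
Let $S^*\in\mathcal M$ have the digit $0$ at all $s'\succeq s$. Then the system on
$H_s$ with terminal value $(S^*,0,0)$ has exactly one solution, and its initial
value is $\big(S^*+\sum_{s'\succeq s}\vare_{s'}w_{s'}(x),0,0\big)$.
\end{quote}
If $s\notin\tree_x$, then the generator vanishes on $H_s$ and the claim is clear.
Let $s\in\tree_x$ and assume the claim for all $sn$. We apply it successively on
$H_{s1},H_{s2},\ldots$, noting that the generator vanishes in the gaps. This gives
exactly one solution on $(t^*,\sup H_s]$, where $t^*:=\lim_n\inf H_{sn}$. Since the
generator is bounded, the right-hand side of (\ref{eqn:mild}) extends this solution
continuously to $t^*$. Its value there is the limit of the deterministic values at
the points $\inf H_{sn}$, namely $(S^{**},0,0)$ with
\[ S^{**}:=S^*+\sum_{s'\succeq s,\ s'\ne s}\vare_{s'}w_{s'}(x). \]
The generator vanishes on $(\sup I_s,t^*)$, so this is the terminal value for $I_s$.
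On the stages $n\ge1$ of $I_s$ we have $F^S_s=0$ and hence $S=S^{**}$, while stage
$0$ does not involve $p$. So on $I_s$ the equation for $(u,q)$ is that of Lemma
\ref{lemma:test} with the constant $p=p_s(x,S^{**})$. By (\ref{eqn:rule}) we have
$p=0$ if and only if $w_s(x)=1$. Now Lemma \ref{lemma:test} gives the claim for $s$.

We use the claim for $s=\emptyset$ and $S^*=0$. On $[0,T/2]$ the component $S$ is
then constant, $q=0$, and $u_0=d(S)=w_\emptyset(x)$.
\end{proof}

\subsection{Passing to a smooth generator}\label{sec:smooth}

\begin{lemma}\label{lemma:smooth}
For the pair $(f,G)$ of Proposition \ref{prop:tree} there is a pair
$(\tilde f,\tilde G)$ of type II such that, for every $x$, deleting the sixth
component is a bijection from the solutions for $(\tilde f,xe_1+\tilde G)$ onto the
solutions for $(f,xe_1+G)$.
\end{lemma}

\begin{proof}
Let $O$ be the union of $(0,T/2)$ and of the windows $J_{n,i}$ of all blocks. Then
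$f$ is smooth on $O\times\R^5$ and vanishes for $t\notin O$. Fix $r>2$. On each of
these windows $J=(a,b)$ let
\[ \lambda(t):=\Big(\frac1{t-a}+\frac1{b-t}\Big)^{1/r}. \]
By scaling, $\int_J\lambda^2dt=C_r|J|^{1-2/r}$ with $C_r<\infty$. The windows of stage
$n$ in $I_s$ have length at most $2^{-n-\nu(s)}$, so that $\lambda\in L_2(O)$. Choose a
step function $\lambda_0$ with countably many steps such that
$\lambda\le\lambda_0\le2\lambda$ on $O$ and $\lambda_0=0$ off $O$. Let
$\tilde G:=(G,\int_0^T\lambda_0\,dW)$ and
\[ \tilde f(t,y,z):=\gamma\Big(\frac{2z_6}{\lambda(t)}-1\Big)\,
   \big(f(t,y_1,\dots,y_5),0\big)\quad\mbox{for }t\in O, \]
with $\tilde f:=0$ for $t\notin O$. Since $\inf_O\lambda>0$, condition $(A_\rho)$
holds. If $t_0\notin O$, then $\lambda(t)\ge|t-t_0|^{-1/r}$ for all $t\in O$. So
$\tilde f$ vanishes in a neighborhood of every point $(t_0,y,z)$, and therefore
$\tilde f$ is smooth. The sixth equation has generator zero, which forces
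$Z^6=\lambda_0$. For this $Z^6$ the factor $\gamma(\cdots)$ equals one on $O$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:borel} and \ref{thm:universal} and of
            Corollary \ref{cor:slow}}\label{sec:main}

By Lemma \ref{lemma:smooth} it suffices to find pairs of type I. Given well-founded
trees $\tree_1,\tree_2,\ldots$, their {\em join} consists of $\emptyset$ and of all
sequences that begin with some $n$ and continue with an element of $\tree_n$. It is
again well-founded.

\begin{proof}[Proof of Theorem \ref{thm:borel}]
Call $B\subseteq\R$ representable if there are a well-founded tree $\tree$ and closed
sets $K_s$ such that the constant functions $\beta_s:=\one_\tree(s)$ give
$w_\emptyset=\one_B$. Closed sets are representable with $\tree=\{\emptyset\}$. If
$B_1,B_2,\ldots$ are representable, then by (\ref{eqn:rule}) the join of their trees,
with $K_\emptyset=\R$, represents $\R\setminus\bigcup_nB_n$. Hence the representable
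sets are closed under complements and countable unions, and every Borel set is
representable. All $x$ are regular, so Proposition \ref{prop:tree} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:slow}]
Let $\Q=\{x_1,x_2,\ldots\}$. We represent $\Q$ by the tree with the nodes
$\emptyset$, $(1)$ and $(1,j)$, $j\in\N$, where $K_\emptyset=K_{(1)}=\R$ and
$K_{(1,j)}=\{x_j\}$. Let $x$ be irrational. Then $S=0$ on the block $I_{(1,j)}$, and
its parameter $p=p_{(1,j)}(x,0)$ satisfies $0<p\le|x-x_j|$. Let $c_1,m_1,\sigma_1$ and
$J_1^-$ refer to this block. Choose $h_j\in(0,|J_1^-|)$ with $j\,\omega(h_j)\le c_1/4$.
By (\ref{eqn:v}) and (\ref{eqn:half}),
\[ \|Y_{m_1}-\E_{m_1-h_j}Y_{m_1}\|_2
   \ge c_1\Big(\frac12-2p-\frac{p}{\sigma_1\sqrt{h_j}}\Big)\ge j\,\omega(h_j), \]
provided that $x$ lies in a sufficiently small open neighborhood $O_j$ of $x_j$. The
irrational numbers that belong to infinitely many $O_j$ form a dense $G_\delta$-set.
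\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
(a) We code a set $\tree\subseteq\T$ by the point
$x(\tree):=\sum_{s\in\tree}2\cdot3^{-\nu(s)}$ of the ternary Cantor set. Choose smooth
$\beta_s:\R\to[0,1]$ with compact support such that $\beta_s(x(\tree))=\one_\tree(s)$
for all $\tree$, and let $K_s:=\R$. Let $(f,G)$ be given by Proposition
\ref{prop:tree}. The code of every well-founded tree is regular.
\smallskip

(b) Let $\mathcal C:=\{0,1\}^\N$ and $\mathcal D:=\mathcal C^\N$. For every Borel set
$B\subseteq\mathcal D$ there is a continuous map $c\mapsto\tree(c)$ from $\mathcal D$
into $\{0,1\}^\T$, whose values are well-founded trees, such that
\begin{equation}\label{eqn:reduction}
 w_\emptyset\big(x(\tree(c))\big)=\one_B(c).
\end{equation}
For clopen $B$ we take $\{\emptyset\}$ on $B$ and $\{\emptyset,(1)\}$ off $B$. Joins
preserve continuity and lead from $B_1,B_2,\ldots$ to
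$\mathcal D\setminus\bigcup_nB_n$. As the clopen sets generate the Borel
$\sigma$-algebra of $\mathcal D$, the assertion follows.
\smallskip

(c) We use three facts on the Borel classes $\mathbf\Sigma^0_\alpha$,
$1\le\alpha<\omega_1$, from \cite[Section 22.A]{Kechris}. Any countably many Borel
sets lie in one class. Each class is stable under continuous preimages. For each
$\alpha$ there is a Borel set $U\subseteq\mathcal C\times\mathcal D$ whose sections
$U_e=\{c:(e,c)\in U\}$, $e\in\mathcal C$, run through all
$\mathbf\Sigma^0_\alpha$-subsets of $\mathcal D$ (Theorem 22.3 there).

Let $E_j$ be the Borel set of those $x\in\R$ for which the third coordinate of
$\Phi_j(x)$ lies in $\mathcal M$ and has the digit $1$ at the node $(j)$. Choose
$\alpha$ such that all $E_j$ belong to $\mathbf\Sigma^0_\alpha$, take $U$ as above,
and let
\[ B_j:=\{c=(c_1,c_2,\ldots)\in\mathcal D:(c_j,c)\notin U\}. \]
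Let $\tree_j(c)$ satisfy (\ref{eqn:reduction}) for $B_j$, and let $R(c)$ be the code of
the join of $\tree_1(c),\tree_2(c),\ldots$ Then $R:\mathcal D\to[0,1]$ is continuous,
$R(c)$ is regular, and $w_{(j)}(R(c))=\one_{B_j}(c)$. For each $j$ there is a
$c_j^*\in\mathcal C$ with $R^{-1}(E_j)=U_{c_j^*}$. Put $c^*:=(c_1^*,c_2^*,\ldots)$ and
$x:=R(c^*)$. Then $\xi_x\in\U_f$ and, for all $j$,
\[ w_{(j)}(x)=1\quad\Longleftrightarrow\quad(c_j^*,c^*)\notin U
   \quad\Longleftrightarrow\quad x\notin E_j. \]
The third coordinate of $V_f(\xi_x)$ lies in $\mathcal M$ and has the digit
$w_{(j)}(x)$ at $(j)$. So it differs from the third coordinate of $\Phi_j(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:equivalence}}

\underline{(C1) $\Longrightarrow$ (C2)}
Let $(Y,Z)$ and $(Y',Z')$ be solutions for $(f,\xi)$ and $(f',\xi')$, where $f$
satisfies $(A_\rho)$. Denote differences by $\Delta$, and let
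$\varphi(t):=\E|\Delta Y_t|^2$. From $\rho(v)\le\rho(a)(1+v/a)$ with
$a=\sqrt{\varphi(t)}$ we get
$\E[|\Delta Y_t|\rho(|\Delta Y_t|)]\le2\sqrt{\varphi(t)}\rho(\sqrt{\varphi(t)})$. So
It\^o's formula and Young's inequality give
\[ \varphi(t)+\frac12\E\int_t^T|\Delta Z_s|^2ds
   \le\|\Delta\xi\|_2^2+T\|f-f'\|_\infty^2+C'\int_t^T\varrho(\varphi(s))\,ds, \]
where $\varrho(v):=v+\sqrt v\rho(\sqrt v)$ and $C'$ depends only on the constant in
$(A_\rho)$. By (C1) we have $\int_0^1dv/\varrho(v)=\infty$. Bihari's inequality shows
that the left-hand side tends to zero, uniformly in $t$, together with
$\|\Delta\xi\|_2+\|f-f'\|_\infty$. This proves uniqueness and continuity. Mollifying $f$
in $y$ gives Lipschitz generators that converge uniformly to $f$ and satisfy
$(A_\rho)$ with the same constant. Their solutions exist by \cite{PP} and form a
Cauchy sequence by the above estimate. The limit is a solution.
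\smallskip

\noindent\underline{(C2) $\Longrightarrow$ (C3), (C4)}
This is clear, with $A_n:=V_f$ for (C4).
\smallskip

\noindent\underline{(C3) $\Longrightarrow$ (C1) and (C4) $\Longrightarrow$ (C1)}
If (C1) fails, then Theorem \ref{thm:borel} with $B=\{0\}$ contradicts (C3), and
Corollary \ref{cor:schemes} contradicts (C4). For $k>6$ we add components with
generator and terminal value zero. \hfill$\Box$

\subsection{Proofs of Propositions \ref{prop:finite} and \ref{prop:growth}}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
(a) We may assume that $0=r_0<\cdots<r_L=T$. Fix $l$, and let
$\overline W:=(W_{r_1},\dots,W_{r_{l-1}})$ and $Q:=(r_{l-1},r_l)\times\R$. Consider
terminal values $h_n(\overline W,W_{r_l})$ and $h(\overline W,W_{r_l})$ in $L_2$ at
time $r_l$, where $h_n-h$ is uniformly bounded and tends to $0$ a.e. For almost every
value $\overline x$ of $\overline W$ the function
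$v(t,x):=\E h(\overline x,x+W_{r_l}-W_t)$ and the corresponding functions $v_n$ are
smooth on $Q$, and $(v_n,\partial_xv_n)\to(v,\partial_xv)$ pointwise.

Let $\mathcal B$ be the closed ball of radius $\sup_n\|f_n\|_\infty$ in
$L_\infty(Q;\R^k)$. It is compact and metrizable in the weak$^*$ topology. For
$\phi\in\mathcal B$ let
\[ P\phi(t,x):=\int_t^{r_l}\E\phi(s,x+W_s-W_t)\,ds. \]
Both $P\phi(t,x)$ and $\partial_xP\phi(t,x)$ are integrals of $\phi$ against kernels
in $L_1(Q)$, so they are continuous in $\phi$. Evaluated at $(t,W_t)$, the pair
$(v+P\phi,\partial_x(v+P\phi))$ solves the BSDE with the driver $\phi(t,W_t)$. By
Picard iteration, the solution for $(f_n,h_n)$ has this form, with $v_n$ and with some
$\phi_n\in\mathcal B$ that is measurable in $\overline x$ and satisfies
\[ \phi_n=f_n\big(t,v_n+P\phi_n,\partial_x(v_n+P\phi_n)\big)\quad\mbox{a.e. on }Q. \]
By dominated convergence, every limit point $\phi$ of $(\phi_n)$ satisfies this
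equation with $f$ and $v$. The set $\Lambda(\overline x)$ of limit points is non-empty,
compact and measurable in $\overline x$. By the Kuratowski--Ryll-Nardzewski theorem
\cite[Theorem 12.13]{Kechris} it is the closure of countably many measurable
selections. Each selection gives a solution for $(f,h)$ on $[r_{l-1},r_l]$ whose
initial value is a square integrable function of $\overline W$. Selections that differ
on a set of positive measure give different solutions.
\smallskip

(b) Backward induction over $l$, with $h_n=h$, proves existence. It also shows that
every solution from (a) can be continued down to time $0$. Now let the solution $Y$ on
$[0,T]$ be unique, and let $Y^n$ be the solution for $(f_n,\xi)$. Assume that
$Y^n_{r_l}\to Y_{r_l}$ a.s., which is true for $l=L$. The differences are uniformly
bounded, so (a) applies to these terminal values. By uniqueness $\Lambda(\overline x)$
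is a single point for a.e. $\overline x$. Hence $\phi_n$ converges, and
$Y^n_{r_{l-1}}\to Y_{r_{l-1}}$ a.s. For $l=1$ this is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:growth}]
(i) Take $\tilde\rho=\rho$, and use the given $r$ in Lemma \ref{lemma:smooth}. On a
window $(a,b)$ we then have $\ell(t)=c\,\vartheta((t-a)/(b-a))^2$, so that
$\ell'/\ell\le4/(t-a)$ and $|\bar\ell'|/\bar\ell\le4/(b-t)$. Hence
$|\nabla_yf(t,y)|\le C(1+\lambda(t)^r)$ on $O$. As $\tilde f(t,\cdot,z)$ vanishes unless
$\lambda(t)\le2z_6$, we obtain (\ref{eqn:growth}).
\smallskip

(ii) Let $(Y,Z)$ and $(Y',Z')$ be solutions for $\xi_x$ and $\xi_{x'}$. Their
difference $\Delta Y$ is bounded. Since $f$ is bounded and $G$ has a deterministic
integrand, $\E_t\int_t^T|Z_s|^2ds$ is bounded by a constant independent of $t$ and $x$.
For $t_0<t_1$ let $D:=\sup_{t\in[t_0,t_1]}\|\Delta Y_t\|_\infty^2$. It\^o's formula and
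the inequalities of Young and H\"older give, for $t\in[t_0,t_1]$,
\begin{eqnarray*}
 |\Delta Y_t|^2
 &\le&\|\Delta Y_{t_1}\|_\infty^2+C'D\,\E_t\int_t^{t_1}(1+|Z_s|^r)\,ds\\
 &\le&\|\Delta Y_{t_1}\|_\infty^2+C''D\,(t_1-t_0)^{1-r/2}.
\end{eqnarray*}
So $D\le2\|\Delta Y_{t_1}\|_\infty^2$ on intervals of a fixed small length. Iteration
yields $|\Delta Y_0|\le C'''|x-x'|$.
\end{proof}

\section{Perspectives}

Proposition \ref{prop:growth} does not cover the exponent $r=2$, which is the natural
one for quadratic systems. We have also not treated generators that are Lipschitz in
$y$ and only H\"older continuous in $z$, as they arise in stochastic differential
games; there the erasers would have to be replaced. Only three of our equations have a
non-zero generator, and it would be interesting to know the smallest $k$ for which
Theorem \ref{thm:universal} holds. Finally, one may ask which conditions on a countable
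set of dates restore the conclusion of Proposition \ref{prop:finite}.

\appendix
\section{Two lemmas about scalar BSDEs}

We consider
\begin{equation}\label{eqn:scalar}
 y_t=\E_t\Big[\eta+\int_t^bg(s,y_s)\,ds\Big],\qquad t\in[a,b],
\end{equation}
where $\eta$ is $\ftn_b$-measurable and square integrable, and $g$ is an eraser or an
amplifier of height $c$ on $(a,b)$.

\begin{lemma}[Eraser]\label{lemma:eraser}
If $g$ is the eraser and $|\eta|\le c$, then (\ref{eqn:scalar}) has exactly one
solution, and $y_a=0$.
\end{lemma}

\begin{proof}
The process $y_t:=c^{-1}\ell(t)\E_t\eta$ satisfies $|y|\le\ell$, so that
$g(t,y_t)=-c^{-1}\ell'(t)\E_t\eta$. Hence it is a solution, and $y_a=0$. For $a'>a$ the
generator is Lipschitz in $y$, uniformly on $[a',b]$. So the solution is unique on
$(a,b]$, and by continuity on $[a,b]$.
\end{proof}

\begin{lemma}[Amplifier]\label{lemma:amplifier}
Let $g$ be the amplifier of shape $\psi\in\{\gamma,\chi\}$.
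\begin{enumerate}[{\rm (i)}]
\item If $\eta$ is $\ftn_a$-measurable and $\eta\ne0$, then (\ref{eqn:scalar}) has
      exactly one solution. One has $y_a=\eta$ on $\{\eta<0\}$ and $y_a\ge c$ on
      $\{\eta>0\}$. For $\psi=\gamma$ one has $y_a=\eta+c\,\one_{\{\eta>0\}}$.
\item If $\psi=\chi$ and $\eta<0$, then $y_t=\E_t\eta$ is the only solution.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every solution satisfies $0\le y_t-\eta\le2\bar\ell(t)$. Fix $\delta>0$ and $b'<b$
with $2\bar\ell(b')\le\delta$. For $t\in[b',b)$ we get $y_t\ge2\bar\ell(t)$ on
$\{\eta\ge\delta\}$ and $y_t\le0$ on $\{\eta\le-\delta\}$. Therefore
$\psi(y_t/\bar\ell(t))=\psi(2)\one_{\{\eta>0\}}$ on the $\ftn_a$-measurable event
$\{|\eta|\ge\delta\}$, which determines $y$ on $[b',b]$ on this event. On $[a,b']$ the
generator is Lipschitz. Letting $\delta\downarrow0$ proves uniqueness.

The same two steps solve, for each real $\eta\ne0$, the ordinary differential equation
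$y'=-g(t,y)$ with $y(b)=\eta$. Since our $\eta$ is $\ftn_a$-measurable, this gives an
adapted solution. For $\eta<0$ it is constant. For $\eta>0$ it lies above $\bar\ell$
near $b$. As $\psi(1)=1$, the function $\bar\ell$ solves the same differential
equation, so $y$ stays above it and $y_a\ge c$. For $\psi=\gamma$ and $\eta>0$ the
solution is $\eta+\bar\ell$.
\smallskip

(ii) The process $\E_t\eta$ is a solution because $\chi$ vanishes on $(-\infty,0]$.
Let $y$ be any solution, and put
\[ \varphi(t):=\E\,\chi\big(y_t/\bar\ell(t)\big),\qquad
   \Gamma(t):=\int_t^b|\bar\ell'(s)|\,\varphi(s)\,ds. \]
From $\eta<0$ and $\chi(v)\le v^+$ we get
$\bar\ell(t)\varphi(t)\le\E y_t^+\le\Gamma(t)$. Consequently
\[ \Big(\frac{\Gamma}{\bar\ell}\Big)'
   =\frac{|\bar\ell'|}{\bar\ell^{\,2}}\,\big(\Gamma-\bar\ell\varphi\big)\ge0
   \quad\mbox{on }(a,b). \]
As $t\uparrow b$ we have $y_t\to\eta<0$, so that $\varphi(t)\to0$ by bounded
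convergence. The quotient $\Gamma(t)/\bar\ell(t)$ is an average of $\varphi$ over
$(t,b)$, so it tends to $0$ as well. Being non-negative and non-decreasing, it
vanishes. Hence $y_t=\E_t\eta$.
\end{proof}

\end{document}
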